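\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\mytitle}{An exact entanglement staircase in the many-body localized spin glass}

\begin{document}
\title{\mytitle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow entanglement growth is the standard dynamical signature of many-body localization, but quantitative predictions for it rest on phenomenological models.
Here we derive it, with exact constants, for an interacting random Ising chain deep in the spin-glass regime.
We let the disorder ratio $e^\delta$ diverge and treat times up to any fixed power of it, uniformly in the system size.
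We prove that the known oscillatory regime ends at $t\sim e^{2\delta}$ and is followed by infinitely many plateaus.
For $e^{2m\delta}\ll t\ll e^{(2m+2)\delta}$ and $\ell=3m+3$, the average purity tends to $(\ell+1)/2^\ell$ and the root-mean-square magnetization to $2^{-\ell}$.
On high plateaus the entanglement entropy is $\ell\log2-\log\ell+1-\gamma+o(1)$, with $\gamma$ Euler's constant, and the entanglement spectrum has an explicit limit.
The entropy thus grows as $(3\log2/2\delta)\log t$, with a negative double-logarithmic correction, and not as $\log^2t$.
\end{abstract}

\maketitle

\noindent\textit{Introduction.---}Strong disorder can keep an isolated interacting system out of equilibrium for very long times.
In such many-body localized (MBL) systems the entanglement of an initial product state grows logarithmically~\cite{ZPP,BPM}, and temporal fluctuations of local observables decay as a power law~\cite{SPA14}.
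Both effects are attributed to dephasing between quasi-local integrals of motion~\cite{SPA13,HNO}.
If the couplings between these integrals are postulated to be independent random variables, the purity can be computed, including a sublogarithmic correction to the growth~\cite{Znidaric}.
In a microscopic chain, however, exponentially many couplings are functions of a few random parameters.

Rigorous work on microscopic chains has concentrated on showing that the dynamics is slow.
Building on Refs.~\cite{Imbrie,KCA}, Borgnia \textit{et al.}~\cite{Borgnia} bound the entropy by $K\log(2+t)$, assuming limited level attraction or heavy-tailed weak links.
McDonough, Lemm and Lucas~\cite{MLL} obtain a logarithmic light cone up to superpolynomial times without a spectral assumption.
These are upper bounds. They do not show that the growth takes place, and they do not fix its rate.

Chains with an Ising symmetry also have a localized spin-glass regime~\cite{Huse13,Kjall,LLM}.
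Its quench dynamics was studied by Brighi, Ljubotina and Serbyn~\cite{BLS}, whose work is our starting point.
By dropping the weak transverse terms, they found a closed formula for the magnetization and the bound $\log4$ on the entropy.
A golden-rule estimate, supported by numerics, placed the breakdown at $t\sim e^{2\delta}$, where $e^\delta$ is the ratio of bond to field disorder.
They compared the later growth with the $\log^2t$ law of Ref.~\cite{VA13}, could not rule out $\log t$, and left its quantitative description open.

In this work we give that description for the full Hamiltonian, as $\delta\to\infty$ and up to any fixed power of $e^{\delta}$.
We prove that $e^{2\delta}$ is the breakdown time and that an infinite staircase follows it.
We compute the purity and the mean-square magnetization on every step.
On high steps we also find the von Neumann entropy, including its constant term, and the entanglement spectrum.
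Nothing is assumed about level statistics or effective couplings.
Complete proofs are in the Supplementary Material.

\noindent\textit{Model.---}The Hamiltonian of Ref.~\cite{BLS} is $H=H_0+\eps V$, with
\begin{equation}\label{Eq:H}
\begin{split}
H_0&=\sum_i J_iS^x_iS^x_{i+1}+\lambda S^x_iS^x_{i+2},\\
V&=\sum_i g_iS^z_i+\lambda S^z_iS^z_{i+1}.
\end{split}
\end{equation}
The $S^\alpha_i$ are spin-$1/2$ operators, $J_i$ and $g_i$ are independent and uniform on $[0,1]$, and $\eps=W_h=e^{-\delta}$.
We allow any fixed $\lambda\neq0$, so the interaction need not be weak.
The chain is open, with sites $-N/2<i\le N/2$, and starts in any product $\ket{\psi_0}$ of $S^z$ eigenstates.
We write $\rho$ for the reduced state of the sites $i\le0$, $S=-\tr\rho\log\rho$, and a bar for the disorder average.

For an integer $m\ge1$, the \emph{$m$th plateau} is the limit
\begin{equation}\label{Eq:plateau}
\eps\to0,\qquad t\eps^{2m}\to\infty,\qquad t\eps^{2m+2}\to0,
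\end{equation}
and its \emph{dephasing length} is
\begin{equation}\label{Eq:ell}
\ell=3m+3 .
\end{equation}
All limits below are uniform in $\ket{\psi_0}$ and in $N\ge N_0$, where $N_0$ depends only on the power of $1/\eps$ that bounds $t$.
In particular, one may take $N\to\infty$ first.

\noindent\textit{Magnetization dynamics.---}Let $x_i=\pm1$ be the eigenvalues of $2S^x_i$, and let $x^b$ be the configuration $x$ flipped on the set $b$.
The terms of $V$ flip $b=\{i\}$ with amplitude $v_b=g_i/2$, or $b=\{i,i+1\}$ with amplitude $v_b=\lambda/4$.
Perturbation theory assigns to $x$ an energy $\sum_n\eps^nE_n(x)$, where $E_0$ is the eigenvalue of $H_0$, $E_1=0$, and
\begin{equation}
E_2(x)=\sum_b\frac{v_b^2}{E_0(x)-E_0(x^b)} .
\end{equation}
Let $D(x)$ collect the terms of order at most $n$ whose range includes the origin.
We show that for $t\eps^{n+1}\to0$,
\begin{equation}\label{Eq:szD}
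\langle S^z_0(t)\rangle\simeq\langle S^z_0(0)\rangle\,
\big\langle\cos t[D(x)-D(x^0)]\big\rangle_x ,
\end{equation}
where $x$ is uniformly distributed and the mean absolute error tends to zero.
Resonances far from the origin do not affect this statement.
For $n=1$, the average in Eq.~\eqref{Eq:szD} is the product
\begin{equation}\label{Eq:BLS}
\cos\frac{J_{-1}t}{2}\,\cos\frac{J_0t}{2}\,\cos^2\frac{\lambda t}{2}
\end{equation}
found in Ref.~\cite{BLS}.
For $n=2$, it describes the crossover at $t\sim\eps^{-2}$, where $E_2$ splits the six frequencies of Eq.~\eqref{Eq:BLS}.
The splitting recurs at every even order.

\begin{theorem}\label{T1}
If $t\eps^2\to0$, Eq.~\eqref{Eq:BLS} gives $\langle S^z_0(t)\rangle/\langle S^z_0(0)\rangle$ with vanishing mean absolute error, and $\limsup\overline S\le\log4$.
On the $m$th plateau,
\begin{equation}\label{Eq:sz2}
\overline{\langle S^z_0(t)\rangle^2}\longrightarrow4^{-\ell}.
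\end{equation}
\end{theorem}

The oscillation amplitude therefore falls by a factor of $8$ each time $t$ is multiplied by $e^{2\delta}$.
Viewed over many steps, this is the power law $t^{-\kappa}$ anticipated in Ref.~\cite{SPA14}, with the exponent $\kappa=3\log2/(2\delta)$.

\noindent\textit{Entanglement dynamics.---}The same length $\ell$ governs entanglement.

\begin{theorem}\label{T2}
On the $m$th plateau,
\begin{equation}\label{Eq:purity}
\overline{\tr\rho^2}\longrightarrow\frac{\ell+1}{2^\ell}.
\end{equation}
If $t=\eps^{-a}$ for any fixed real $a>2$, every limit point of $\overline S$ as $\eps\to0$ satisfies
\begin{equation}\label{Eq:bounds}
-\log\Big(\frac{3a}2+1\Big)\le\overline S-\frac{3a}2\log2\le\log4 .
\end{equation}
\end{theorem}

The first purities are $7/64$, $5/256$ and $13/4096$, whatever the value of $\lambda$.
Since $\overline S\ge-\log\overline{\tr\rho^2}$, the entropy on the first plateau is at least $\log(64/7)>\log4$.
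Hence $e^{2\delta}$ is exactly the scale on which the bound of Ref.~\cite{BLS} fails.
The cause is a second-order shift of frequencies, and real transitions play no role at this order.

Because $a=\log t/\delta$, Eq.~\eqref{Eq:bounds} fixes the coefficient of the logarithmic growth to be the same number $\kappa$.
A $\log^2t$ law would be quadratic in $a$ and is excluded in this regime.
Ordinary logarithmic growth is also what the renormalization group predicts for random Ising chains away from criticality~\cite{VA14}.

The gap between the two bounds in Eq.~\eqref{Eq:bounds} can be closed.

\begin{theorem}\label{T3}
There are numbers $\eta_m$, with $\eta_m\to0$ as $m\to\infty$, such that on the $m$th plateau
\begin{equation}\label{Eq:S}
\limsup\big|\overline S-(\ell\log2-\log\ell+1-\gamma)\big|\le\eta_m .
\end{equation}
Moreover, for large $m$, integers $2\le k\le\log\ell$ and an absolute constant $C$,
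\begin{equation}\label{Eq:moments}
\limsup\Big|\Big(\frac{2^\ell}{\ell}\Big)^{k-1}\overline{\tr\rho^k}-\frac{k^{k-1}}{k!}\Big|\le\frac{k^{Ck}}{\ell}.
\end{equation}
\end{theorem}

Since $\ell=3\lfloor\log t/2\delta\rfloor+3$, the term $-\log\ell$ is a negative $\log\log t$ correction with unit coefficient.

The moments determine the spectrum.
Draw a disorder realization, then an eigenvalue $p$ of $\rho$ with probability $p$, and set $Y=2^\ell p/\ell$.
On high plateaus the law of $Y$ approaches the density $\theta(y)/\pi$ on $0<y<e$, where $\theta\in(0,\pi)$ solves
\begin{equation}\label{Eq:density}
y=\frac{\sin\theta}{\theta}\,e^{\theta\cot\theta}.
\end{equation}
This is the large-order limit of the Fuss--Catalan spectra that Collins, Nechita and \.Zyczkowski found for networks of large Haar-random unitaries~\cite{CNZ}.
Here it is generated by a fixed Hamiltonian with only $O(\ell)$ relevant random numbers.

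\noindent\textit{Dephasing length.---}Equation~\eqref{Eq:ell} has a simple origin.
Flipping a pair of spins and flipping it back costs $\eps^2$.
The next-nearest-neighbor coupling links two such pairs across an unflipped site.
A string of $m$ pairs thus spans $3m-1$ sites, and it senses two more at either end.

The purity involves two random configurations on each side of the cut.
They acquire a relative phase only if some term of $D$ reaches both the first disagreement on the left and the first disagreement on the right.
The probability that no interval of $\ell$ sites contains both is $(\ell+1)/2^\ell$.
This bounds the purity from below.

The main difficulty is the converse.
We must show, at every order and for every configuration, that the many perturbative terms of both signs do not cancel.
We use the fact that $E_n$ is a rational function of the couplings, so it may be examined at artificial values of $J_i$.
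We tune these values so that a prescribed sequence of $m$ flips conserves $E_0$ at each step.
The resonance conditions then force the flips to occur in spatial order.
As a result, one residue of $E_{2m}$ is the square of a single path amplitude, and cannot vanish.
Linear combinations of these residues give enough independence to compute all the moments in Eq.~\eqref{Eq:moments}.

\noindent\textit{Discussion.---}We have derived the dephasing dynamics of the MBL spin glass from its Hamiltonian, with exact constants.
The plateau values depend on the geometry of the couplings and not on their strengths.
The proofs use only that the $J_i$ and the $g_i$ are independent, identically distributed within each family, bounded, and have densities.

Our limits send $\delta\to\infty$ before $m\to\infty$.
We give no rate of convergence in $\delta$, and we make no claim about $t\to\infty$ at fixed $\delta$, where the stability of MBL itself is at issue.
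At moderate disorder we expect the steps to merge into a smooth curve.
For $\delta=3$ one has $\kappa\approx0.35$, while Ref.~\cite{BLS} reports about $0.3\log t$ for the lower envelope of the entropy, although our theorems do not cover so small a $\delta$.
Finite-$\delta$ corrections, and the growth of the correlation length seen in that work, remain to be understood.

\clearpage
\onecolumngrid
\begin{center}
\textbf{Supplementary Material for ``\mytitle''}
\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Reduction to a diagonal Hamiltonian}

We work in the basis $\ket x$, with phases chosen so that $Z_A=\prod_{i\in A}2S^z_i$ acts as $Z_A\ket x=\ket{x^A}$.
The initial state is $2^{-N/2}\sum_x\chi(x)\ket x$, where $\chi(x)$ is the product of the $x_i$ over the down spins.
A function of $x$ is \emph{even} if it is unchanged by $x\to-x$, that is, if it depends only on the bond variables $\tau_i=x_ix_{i+1}$.
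In this notation
\begin{equation}
E_0=\frac14\sum_i(J_i\tau_i+\lambda\tau_i\tau_{i+1}),\qquad V=\sum_bv_bZ_b .
\end{equation}
We call the sets $b=\{i\}$ and $b=\{i,i+1\}$ \emph{moves}.
Away from the ends of the chain they flip $\tau_{i-1},\tau_i$ and $\tau_{i-1},\tau_{i+1}$, respectively.
Throughout, $N$ is large compared with the orders of perturbation theory that occur.

We use the standard local Schrieffer--Wolff expansion~\cite{BDL,MLL}, keeping exact track of its range.
A \emph{cluster} $\cC$ is a nonempty multiset of moves whose union has no gap longer than one site.
Let $I_\cC$ be the interval that it spans, extended by two sites at each end.
Let $\partial\cC$ be the set of sites that it covers an odd number of times.
A cluster of $n$ moves has $|I_\cC|\le3n+3$.

An operator is \emph{of type $\cC$} if it equals $(\prod_{b\in\cC}v_b)Z_{\partial\cC}f(x)$, where $f$ is even, is rational in $J$, and involves only spins and couplings $J_i$ in $I_\cC$.
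Operators of types $\cC$ and $\cC'$ commute unless one of them flips a site in the interval of the other.
In that case $\cC+\cC'$ is a cluster, and the commutator is of that type.
Commutation with $H_0$ preserves the type, because
\begin{equation}\label{Eq:comm}
[H_0,Z_Af]=Z_A\,[E_0(x^A)-E_0(x)]\,f .
\end{equation}
If $A$ is neither empty nor the whole chain, the bracket is a nonconstant affine function of $J$, so it is almost surely nonzero.

We seek anti-Hermitian $G_n$ such that $e^{G}He^{-G}=\sum_n\eps^nE_n$ is diagonal as a formal series, with $G=\sum_{n\ge1}\eps^nG_n$.
At order $n$ this reads $[G_n,H_0]+Q_n=E_n$.
Here $Q_1=V$, and for $n>1$, $Q_n$ consists of nested commutators of $G_1,\dots,G_{n-1}$ with $H_0$ and $V$.
By induction, $Q_n=\sum_{|\cC|=n}Q_\cC$, with $Q_\cC$ Hermitian and of type $\cC$.
If $\partial\cC=\emptyset$, we put $E_\cC=Q_\cC$ and $G_\cC=0$.
Otherwise we put $E_\cC=0$, and obtain $G_\cC$ by dividing $Q_\cC$ by the bracket in Eq.~\eqref{Eq:comm}.
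Terms away from the ends do not depend on $N$.

\begin{lemma}\label{L:range}
If $\cC$ has $n$ moves and $\partial\cC=\emptyset$, then $|I_\cC|\le3\lfloor n/2\rfloor+3$.
\end{lemma}

\begin{proof}
Split $\cC$ into maximal groups of moves connected through shared sites.
Suppose a group has $n'$ moves and covers $s$ sites.
Each of these sites is covered at least twice, so $n'\ge2$ and $s\le n'$.
The case $s=n'=3$ is impossible: all three moves would be pairs, and one end site would be covered an odd number of times.
In every other case $s+1\le3\lfloor n'/2\rfloor$.
Consecutive groups are separated by at most one site, so $|I_\cC|\le\sum(s+1)+3\le3\lfloor n/2\rfloor+3$.
\end{proof}

Fix an order $n$.
Let $D$ be the sum of all $\eps^{|\cC|}E_\cC$ with $|\cC|\le n$ and $0\in I_\cC$, plus the terms of $H_0$ whose span contains the site $0$.
A subscript $D$ marks quantities evaluated in the state $e^{-iDt}\ket{\psi_0}$.
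By Lemma~\ref{L:range}, $D$ involves at most $3\lfloor n/2\rfloor+2$ sites to the right of the cut. Hence
\begin{equation}\label{Eq:rank}
\operatorname{rank}\rho_D\le2^{3\lfloor n/2\rfloor+2}.
\end{equation}

\begin{lemma}\label{L:reduce}
Suppose $\eps\to0$ and $t\eps^{n+1}\to0$.
Then $|S-S_D|$, $|\tr\rho^k-\tr\rho_D^k|$ for each fixed $k$, and $|\langle S^z_0\rangle-\langle S^z_0\rangle_D|$ tend to zero in disorder average, uniformly in $\ket{\psi_0}$ and in $N\ge N_0(n)$.
\end{lemma}

\begin{proof}
Let $\Omega=[-6n-4,6n+4]$.
Let $G'$ be the sum of $\eps^{|\cC|}G_\cC$ over $|\cC|\le n$ and $I_\cC\subset\Omega$.
Write $e^{G'}He^{-G'}=H'+\mathcal R$, where $H'$ is the Taylor polynomial of degree $n$ in $\eps$.
Only the terms of $H$ that meet $\Omega$ are changed by the conjugation.
So $\mathcal R$ is supported in $\Omega^+$, the extension of $\Omega$ by two sites at each end, and for $\eps\le1$
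\begin{equation}
\|G'\|\le B\eps,\qquad\|\mathcal R\|\le B\eps^{n+1}.
\end{equation}
The constant $B$ is almost surely finite.
Since all couplings are bounded, it can be chosen to depend only on the $J_i$ inside $\Omega$.

Besides $H_0$, the operator $H'$ contains one term for each cluster of at most $n$ moves.
This term is built from subclusters, so it equals $\eps^{|\cC|}E_\cC$ when $I_\cC\subset\Omega$.
Otherwise $I_\cC$ is disjoint from $[-3n-2,3n+2]$, which contains the support of $D$.
Therefore $H'=D+H_-+H_+$, where $H_-$ acts on negative sites, $H_+$ acts on positive sites, and the three operators commute.
In particular, $e^{-iH't}\ket{\psi_0}$ and $e^{-iDt}\ket{\psi_0}$ have the same Schmidt spectrum and the same $\langle S^z_0\rangle$.

We join $e^{-iH't}\ket{\psi_0}$ to $e^{-iHt}\ket{\psi_0}$ by three consecutive paths, each with $0\le s\le1$:
\begin{equation}
e^{-iH't}e^{sG'}\ket{\psi_0},\qquad
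e^{-iH't(1-s)}e^{-i(H'+\mathcal R)ts}e^{G'}\ket{\psi_0},\qquad
e^{-sG'}e^{-i(H'+\mathcal R)t}e^{G'}\ket{\psi_0}.
\end{equation}
Their generators have norms $\|G'\|$, $t\|\mathcal R\|$ and $\|G'\|$.
The two states therefore differ in norm by at most $B(2\eps+t\eps^{n+1})$.
Bounded convergence proves the claims for $\tr\rho^k$ and $\langle S^z_0\rangle$.

For the entropy we use the small incremental entangling theorem~\cite{SIE}.
It states that a Hamiltonian $h$ acting on $q$ qubits changes the entanglement entropy of any pure state of a larger bipartite system at a rate at most $Cq\|h\|$, with $C$ absolute.
Up to conjugation by the one-sided evolutions under $H_\pm$, each of our generators acts within $\Omega^+$.
Thus
\begin{equation}\label{Eq:Sdiff}
|S-S_D|\le C|\Omega^+|\,B\,(2\eps+t\eps^{n+1}).
\end{equation}

Since $B$ need not be integrable, we also need a dominating function.
We use a nonresonant stretch of the chain as a bottleneck, an idea applied to transport in Ref.~\cite{DGHP}.
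Extend the couplings to all of $\mathbb Z$ and repeat the construction around the sites $y=0,|\Omega|,2|\Omega|,\dots$.
The resulting constants $B_y$ are independent and identically distributed.
Choose $B_*$ with $\Pr(B\le B_*)\ge1/2$, and let $y_*$ be the first $y$ with $B_y\le B_*$. It has finite mean.

If $y_*+\Omega^+$ lies in the chain and $t\eps^{n+1}\le1$, Eqs.~\eqref{Eq:rank} and \eqref{Eq:Sdiff} bound the entropy of the cut at $y_*$ by a constant.
Moving a cut by one site changes its entropy by at most $\log2$, so $S\le\mathrm{const}+y_*\log2$.
If $y_*+\Omega^+$ does not lie in the chain, the same bound follows from the length of the right half.
Dominated convergence now applies to $|S-S_D|$.
\end{proof}

\section{Disorder average of the phases}

Let $[x]$ denote the unit point mass at $x$.
For an integer combination $c$ of point masses, write $c(f)$ for the corresponding sum of values of $f$.
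A direct evaluation of $\langle S^z_0\rangle_D$ gives Eq.~\eqref{Eq:szD}. Squaring it,
\begin{equation}\label{Eq:cmag}
4\langle S^z_0\rangle_D^2=\big\langle e^{-itc(D)}\big\rangle,\qquad c=[x]-[x^0]-[y]+[y^0],
\end{equation}
with $x$ and $y$ independent and uniform.
Similarly, since $\chi$ factorizes across the cut,
\begin{equation}\label{Eq:crep}
\tr\rho_D^k=\big\langle e^{-itc(D)}\big\rangle,\qquad c=\sum_{\nu=1}^k\big([L_\nu,R_\nu]-[L_{\nu+1},R_\nu]\big).
\end{equation}
Here $L_\nu$ and $R_\nu$ are independent uniform configurations of the two halves, and $L_{k+1}=L_1$.

In both cases $c$ annihilates every function of the negative sites alone or of the positive sites alone.
Hence $c(D)=\sum_{n'\le n}\eps^{n'}c(E_{n'})$.
Each $c(E_{n'})$ involves finitely many spins and couplings and does not depend on $N$.

Let $\cF_m$ be the real linear span of the functions
\begin{equation}
x\mapsto E_{n'}(x;J,g)-E_{n'}(x;J',g'),\qquad0\le n'\le2m,
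\end{equation}
where the couplings take all real values at which no energy denominator vanishes.
This space is finite dimensional, so it is closed under limits.
From $n'=0$ it contains every $\tau_i$.

We call $c$ \emph{detected} if $c(f)\ne0$ for some $f\in\cF_m$.
We call it \emph{silent} if it annihilates every function of $\ell=3m+3$ consecutive spins.

\begin{lemma}\label{L:phase}
If $c$ is silent and $n\le2m+1$, then $c(D)=0$.
If $c$ is detected and $n\ge2m$, then $\overline{e^{-itc(D)}}\to0$ as $\eps\to0$ with $t\eps^{2m}\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{L:range}.
For the second, let $n_0\le2m$ be the lowest order at which the rational function $c(E_{n_0})$ of $(J,g)$ is not constant.
Up to a nonrandom term, $tc(D)=t\eps^{n_0}\Phi_\eps$, where $\Phi_\eps=c(E_{n_0})+\eps\,c(E_{n_0+1})+\cdots$.

On an open set of full measure, all these coefficients are smooth and $\nabla c(E_{n_0})\neq0$.
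Approximate the density of the couplings in $L^1$ by a smooth function with compact support in that set.
On the support, for small $\eps$, $|\nabla\Phi_\eps|$ is bounded below and the second derivatives of $\Phi_\eps$ are bounded.
One integration by parts bounds the oscillatory integral by $O(1/t\eps^{n_0})$, which tends to zero.
The $L^1$ error is arbitrarily small.
\end{proof}

\section{Absence of cancellations}

We now construct explicit elements of $\cF_m$.
All bonds named in the lemmas are away from the ends of the chain.
In this section $\tau^A$ denotes $\tau$ flipped on a set $A$ of bonds.

Divide the bonds strictly between two bonds $u<w$ into $r\ge1$ consecutive blocks $[\alpha_s,\beta_s]$.
Each block is \emph{short} (two bonds) or \emph{long} (three bonds).
Exactly one move flips $\tau_{\alpha_s}$ and $\tau_{\beta_s}$, and we call it move $s$.
Let $F$ be the set of all $\alpha_s$ and $\beta_s$.

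Fix a bond configuration $\sigma$ and put $\pi_s=\sigma_{\alpha_s}\sigma_{\beta_s}$.
Let $M$ be the set of middle bonds of the long blocks with $\pi_s=1$.
If the moves are applied to $\sigma$ from left to right, the two bonds adjacent to block $s$ have, at the time of move $s$, the values
\begin{equation}
l_s=\begin{cases}\sigma_u,&s=1,\\-\sigma_{\alpha_s-1},&s>1,\end{cases}
\qquad l'_s=\sigma_{\beta_s+1}.
\end{equation}
We call block $s$ \emph{rigid} if it is short and $l_s+\pi_sl'_s\neq0$.

\begin{lemma}\label{L:tiling}
The space $\cF_r$ contains $\varphi(\tau)-\varphi(\tau^F)$, where
\begin{equation}
\varphi(\tau)=\ind{\tau=\sigma\text{ on }F\cup M\cup\{u,w\}}+\varphi'(\tau).
\end{equation}
The function $\varphi'$ is nonnegative and depends only on $\tau_u,\dots,\tau_w$.
It vanishes unless $\tau=\sigma$ on $F$ and $(\tau_u,\tau_w)=(-\sigma_u,-\sigma_w)$.
It vanishes identically if some block is rigid.
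\end{lemma}

\begin{proof}
\emph{Tuning the couplings.}
Flipping the ends $\alpha,\beta$ of a block lowers $E_0$ by
\begin{equation}\label{Eq:flip}
\frac{\tau_\alpha}2\Big[J_\alpha+\pi J_\beta+\lambda\big(\tau_{\alpha-1}+\pi\tau_{\beta+1}+(1+\pi)\mu(\tau)\big)\Big].
\end{equation}
Here $\pi=\tau_\alpha\tau_\beta$, and $\mu(\tau)$ is the middle variable of a long block, or zero for a short one.

Set all $g_i=1$.
Choose the $J^*_i$ with $i\notin\{\beta_1,\dots,\beta_r\}$ so that, together with $\lambda$, they are linearly independent over $\mathbb Q$.
Fix each $J^*_{\beta_s}$ by requiring that move $s$ conserve $E_0$ in the left-to-right history of $\sigma$.
Call a move \emph{resonant} at $\tau$ if it conserves $E_0(\cdot\,;J^*)$.
By rational independence, only the $r$ block moves can be resonant.
Move $s$ is resonant exactly when $\tau_{\alpha_s}\tau_{\beta_s}=\pi_s$ and
\begin{equation}\label{Eq:res}
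\tau_{\alpha_s-1}+\pi_s\tau_{\beta_s+1}+(1+\pi_s)\mu_s(\tau)=l_s+\pi_sl'_s+(1+\pi_s)\mu_s(\sigma).
\end{equation}

\emph{The most singular part.}
In the sector that is even under the global flip, basis states are labeled by $\tau$, and $H_0$ is nondegenerate for generic $J$.
The $G_n$ preserve this sector.
So $E_n(\tau)$ is the Rayleigh--Schr\"odinger coefficient of a simple eigenvalue.
By Bloch's formula~\cite{Bloch}, it is a linear combination, with universal coefficients, of the terms
\begin{equation}\label{Eq:RS}
\bra\tau VP_{k_1}V\cdots P_{k_{n-1}}V\ket\tau,\qquad k_i\ge0,\quad\sum_ik_i=n-1.
\end{equation}
Here $P_0=\ket\tau\bra\tau$, and $P_k=\sum_{\tau'\ne\tau}\ket{\tau'}\bra{\tau'}/[E_0(\tau)-E_0(\tau')]^k$ for $k\ge1$.
The term with all $k_i=1$ has coefficient one.

Put $J=J^*+\zeta\hat J$ with generic $\hat J$, and let $\hat E=\lim_{\zeta\to0}\zeta^{2r-1}E_{2r}$.
Subtracting $E_{2r}$ at any fixed couplings does not change this limit, so $\hat E\in\cF_r$.
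Every term has $2r-1$ denominators, so only paths made of resonant moves survive.
In these paths the denominator of the state $\tau^A$ becomes $\frac12\sum_{i\in A}\hat J_i\tau_i$.

\emph{The residue.}
Let $\Delta=\frac12\sum_{i\in F}\hat J_i\sigma_i$.
Take the limit of $\Delta\hat E$ as $\hat J$ approaches a generic point of the hyperplane $\Delta=0$.
This limit again lies in $\cF_r$.
A denominator vanishes there only if $A=F$ and $\tau=\pm\sigma$ on $F$.

Reaching $\tau^F$ takes at least $r$ resonant moves.
A closed path of $2r$ steps through $\tau^F$ therefore uses each block move once on the way out and once on the way back.
It does not revisit $\tau$ in between, which forces all $k_i=1$.
So the limit equals $\pm\mathcal A(\tau)^2$ if $\tau=\pm\sigma$ on $F$, and zero otherwise.
Here $\mathcal A(\tau)$ is the sum, over the resonant orderings of the $r$ moves, of $\prod v_b$ divided by the $r-1$ intermediate denominators.
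It is real and depends only on $\tau_u,\dots,\tau_w$.
Reversing the paths gives $\mathcal A(\tau^F)=\mathcal A(\tau)$ for these $\tau$ when $\Delta=0$.

\emph{The resonant orderings.}
Let $\tau=\sigma$ on $F$ and consider a resonant ordering.
Write the bonds adjacent to block $s$, at the time of move $s$, as $(\theta_sl_s,\theta'_sl'_s)$ with $\theta_s,\theta'_s=\pm1$.
The two $\mu$ terms in Eq.~\eqref{Eq:res} agree modulo $4$.
Reversing exactly one adjacent bond changes the left side by $\pm2$.
Hence $\theta_s=\theta'_s$.

For $s<r$, both $\theta'_s$ and $\theta_{s+1}$ equal $+1$ exactly when move $s$ precedes move $s+1$.
Also $\theta_1=\tau_u\sigma_u$ and $\theta'_r=\tau_w\sigma_w$.
All the signs therefore coincide, which leaves two cases.

If they equal $+1$, then $(\tau_u,\tau_w)=(\sigma_u,\sigma_w)$ and the order is left to right.
Equation~\eqref{Eq:res} then holds exactly when $\tau=\sigma$ on $M$.
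For these $\tau$, $\mathcal A(\tau)=\mathcal A(\sigma)$ is a single nonzero product.

If they equal $-1$, then $(\tau_u,\tau_w)=(-\sigma_u,-\sigma_w)$.
Equation~\eqref{Eq:res} then requires $l_s+\pi_sl'_s=0$ for every short block, so no block is rigid.

The lemma follows with $\varphi(\tau)=\ind{\tau=\sigma\text{ on }F}\,\mathcal A(\tau)^2/\mathcal A(\sigma)^2$.
\end{proof}

The first consequence is that the range in Lemma~\ref{L:range} is attained in every configuration.

\begin{lemma}\label{L:two}
Let $m\ge1$, let $i<j$ be sites with $j-i+1\le\ell$, and let $x$ be any configuration.
Then $\cF_m$ contains a function $f_1+f_2$, where $f_1$ depends only on the sites in $[i,j]$, $f_2$ depends only on sites greater than $i$, and
\begin{equation}\label{Eq:mixed}
f_1(x)-f_1(x^i)-f_1(x^j)+f_1(x^{\{i,j\}})\neq0 .
\end{equation}
If $j-i\ge4$, one can take $f_2=0$. The mirror statement also holds.
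\end{lemma}

\begin{proof}
For $j-i=1$ take $f_1=\tau_i$ and $f_2=0$.
Otherwise put $u=i$ and $w=j-1$.
Among the bonds in $[u,w]$, flipping $x_i$ changes only $\tau_u$, and flipping $x_j$ changes only $\tau_w$.

If $j-i\ge4$, the number of bonds strictly between $u$ and $w$ is at least $2$ and at most $3m$.
They can therefore be divided into at most $m$ blocks.
Take $f_1$ from Lemma~\ref{L:tiling} with $\sigma=\tau(x)$.
The left side of Eq.~\eqref{Eq:mixed} is then $1+\varphi'(\sigma^{\{u,w\}})\ge1$.

If $j-i$ is $2$ or $3$, apply Lemma~\ref{L:tiling} to the single short block $[u+1,u+2]$.
This block is rigid when $\sigma_u\sigma_{u+1}\sigma_{u+2}\sigma_{u+3}=1$.
So $\cF_1$ contains every function of these four bonds that is supported where their product is $1$ and is odd under flipping the middle two.
Two such functions are $\tau_u\tau_{u+1}+\tau_{u+2}\tau_{u+3}$ and $\tau_u\tau_{u+2}+\tau_{u+1}\tau_{u+3}$.
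They serve for $j-i=2$ and $j-i=3$, with $f_1$ the first summand.

The mirror statement follows by reflecting the chain.
\end{proof}

The second consequence is that $\cF_m$ contains all sparse products $\tau_T=\prod_{i\in T}\tau_i$ of almost maximal range.

\begin{lemma}\label{L:char}
Let $m\ge2$, and let $T$ be a nonempty set of bonds with $\max T-\min T\le3m-2-|T|$. Then $\tau_T\in\cF_m$.
\end{lemma}

\begin{proof}
Let $u=\min T$, and lay $m-1$ blocks starting at $u+1$.
The first is short.
Each later block is long, unless its middle bond would lie in $T$, in which case it is short.
At most $|T|$ blocks are short, so $w\ge u+3m-2-|T|$.
Hence $T\setminus\{u\}\subset F\cup\{w\}$.

Fix $\sigma$ on $(u,w]$ and put $z=\sigma_{u+1}\sigma_{u+2}\sigma_{u+3}$.
Let $\mathcal I(\tau)=\ind{\tau=\sigma\text{ on }F\cup M\cup\{w\}}$ and $\mathcal I'(\tau)=\mathcal I(\tau^F)$.
With $\sigma_u=z$ the first block is rigid, so Lemma~\ref{L:tiling} gives
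\begin{equation}
\ind{\tau_u=z}\,\mathcal I-\ind{\tau_u=z}\,\mathcal I'\in\cF_{m-1}.
\end{equation}
Now add the short block $[u-1,u]$ on the left and take $\sigma_u=-z$.
The former first block again sees the value $z$ on its left, so it is still rigid.
Summing Lemma~\ref{L:tiling} over $\sigma_{u-2}$ and $\sigma_{u-1}$ gives
\begin{equation}
\ind{\tau_u=-z}\,\mathcal I-\ind{\tau_u=z}\,\mathcal I'\in\cF_m .
\end{equation}
The difference of the two functions is $z\tau_u\mathcal I$.
Summing over $\sigma$ on $M$, we find that $\cF_m$ contains $\tau_u$ times the indicator of any pattern on $F\cup\{w\}$.
The product $\tau_T$ is a linear combination of these.
\end{proof}

\section{Magnetization and purity}

\begin{proof}[Proof of Theorem~\ref{T1}]
The claims for $t\eps^2\to0$ follow from Lemma~\ref{L:reduce} and Eq.~\eqref{Eq:rank} with $n=1$, since $E_1=0$.

On the $m$th plateau take $n=2m+1$.
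As $D$ is even, we may condition on $y_0=x_0$ in Eq.~\eqref{Eq:cmag}.
With probability $4^{-(\ell-1)}$, $x$ and $y$ then agree at all sites $|i|\le\ell-1$, and $c$ is silent.
Otherwise, up to reflection, there is a smallest $j>0$ with $x_j\ne y_j$, and $j\le\ell-1$.
Apply Lemma~\ref{L:two} with $i=0$.
Then $c(f_2)=0$, while $c(f_1)$ is the nonzero expression in Eq.~\eqref{Eq:mixed}.
So $c$ is detected.
Lemmas~\ref{L:reduce} and \ref{L:phase} give $4\,\overline{\langle S^z_0\rangle^2}\to4^{-(\ell-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $k=2$ in Eq.~\eqref{Eq:crep}.
Let $i\le0$ be the largest site where $L_1$ and $L_2$ differ, and $j\ge1$ the smallest site where $R_1$ and $R_2$ differ.
If $j-i+1\le\ell$, then $c$ is detected, by Lemma~\ref{L:two}.
If $j-i+1>\ell$, or if one of these sites does not exist, then on every interval of $\ell$ sites either $L_1=L_2$ or $R_1=R_2$.
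In that case $c$ is silent.

The numbers $1-i$ and $j$ are independent waiting times for a head in fair coin tossing.
Their sum exceeds $\ell$ with the probability of at most one head in $\ell$ tosses, which is $(\ell+1)2^{-\ell}$.
Lemmas~\ref{L:reduce} and \ref{L:phase} with $n=2m+1$ prove Eq.~\eqref{Eq:purity}.

For $t=\eps^{-a}$ take $n=2\lfloor a/2\rfloor+1$.
The upper bound in Eq.~\eqref{Eq:bounds} follows from Eq.~\eqref{Eq:rank}.
For the lower bound, let $m$ be the largest integer with $2m<a$, so that $\ell\ge3a/2$.
The detected terms still average to zero, so $\limsup\overline{\tr\rho^2}\le(\ell+1)2^{-\ell}$.
By Jensen's inequality, $\overline S\ge-\log\overline{\tr\rho^2}$.
The claim follows because $\ell\log2-\log(\ell+1)$ is increasing for $\ell\ge1$.
\end{proof}

\section{Higher moments of the reduced density matrix}

Here we prove Eq.~\eqref{Eq:moments}.
Let $m$ be large, $n=2m+1$, $2\le k\le\log\ell$, and $d=4+\lceil\log_2k\rceil$.
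The letter $C$ denotes absolute constants.
Let $c$ be as in Eq.~\eqref{Eq:crep}.
Only finitely many spins decide whether $c$ is silent or detected, so we may treat $L_\nu$ and $R_\nu$ as infinite random sequences.

\emph{Step 1: short windows.}
Let $W(p,q)$ be the window of sites $1-p,\dots,q$.
We claim that if $c$ is undetected and $p+q\le\ell-d$, then the marginal of $c$ on the bond variables inside $W(p,q)$ vanishes.

Suppose it does not. Its support has at most $2k$ points.
Choose a bond variable that is not constant on the support, and restrict to its less frequent value.
After at most $\log_2(2k)$ such steps a single point remains.
Expanding the indicator of these restrictions gives a set $T$ with $|T|\le\log_2(2k)$ and $c(\tau_T)\ne0$.
This set is nonempty because $c(1)=0$.
Its diameter is at most $p+q-2\le3m-2-|T|$.
By Lemma~\ref{L:char}, $c$ is detected, a contradiction.

\emph{Step 2: partitions of the replicas.}
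Let $\mathsf P_p$ be the partition of $\{1,\dots,k\}$ in which $\nu$ and $\nu'$ share a class if $L_\nu=\pm L_{\nu'}$ on the $p$ sites nearest the cut.
Define $\mathsf Q_q$ in the same way from the $R_\nu$.
Both sequences start with a single class and become finer.
For $1\le r\le k-1$, define the splitting depths and their excesses by
\begin{equation}
p_r=\min\{p:|\mathsf P_p|>r\},\qquad q_r=\min\{q:|\mathsf Q_q|>r\},\qquad e_r=p_r+q_{k-r}-\ell,
\end{equation}
and set $p_0=q_0=1$.

In passing from $\mathsf P_p$ to $\mathsf P_{p+1}$, each class stays whole or splits in two.
Each such outcome has probability $2^{|\mathsf P_p|-k}$.
Since $\sum_{p\ge1}(k-|\mathsf P_p|)=\sum_{r\ge1}(p_r-1)$, each possible pair of sequences has probability
\begin{equation}\label{Eq:weight}
4^{k-1}\prod_{r=1}^{k-1}2^{-\ell-e_r}.
\end{equation}
The spins at the sites $0$ and $1$ are independent of these sequences.

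The list $L_1,R_1,L_2,R_2,\dots$ defines a closed walk of $2k$ steps on the classes of $\mathsf P_p$ and $\mathsf Q_q$, and the walk visits every class.
The image of $c$ on pairs of classes vanishes exactly when each edge is traversed equally often in both directions.
The walk then has at most $k$ distinct edges, so
\begin{equation}\label{Eq:tree}
|\mathsf P_p|+|\mathsf Q_q|\le k+1 .
\end{equation}

We call two partitions \emph{dual} if the image vanishes and equality holds.
In that case the walk goes once around a plane tree.
By the standard bijection between plane trees and noncrossing partitions, duality means that the first partition is noncrossing and the second is its Kreweras complement.
Complementation is an order-reversing bijection of the lattice of noncrossing partitions of $k$ points, and this lattice has $k^{k-2}$ maximal chains~\cite{Kreweras,NS}.

At $(p,q)=(p_r,q_{k-r})$ the left side of Eq.~\eqref{Eq:tree} is at least $k+2$.
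By Step 1, every undetected $c$ therefore satisfies
\begin{equation}\label{Eq:adm}
e_r>-d\qquad(1\le r\le k-1).
\end{equation}

\emph{Step 3: separated splittings.}
Call the sequences \emph{separated} if Eq.~\eqref{Eq:adm} holds and
\begin{equation}\label{Eq:sep}
p_r+q_{k-1-r}\le\ell-d\qquad(0\le r\le k-1).
\end{equation}
These two conditions make $p_r$ and $q_r$ strictly increasing, so the classes split one at a time.
We claim that for separated sequences, $c$ is silent if the following three conditions hold, and is detected otherwise.
\begin{enumerate}
\item[(i)] $\mathsf P_{p_r}$ and $\mathsf Q_{q_{k-1-r}}$ are dual for $0\le r\le k-1$.
\item[(ii)] All $L_\nu$ agree at the site $0$, and all $R_\nu$ agree at the site $1$.
\item[(iii)] $e_r\ge1$ for all $r$.
\end{enumerate}

Suppose $c$ is undetected.
Step 1 and Eq.~\eqref{Eq:sep} give (i).
On $W(p_{k-1},1)$ all the left bond patterns are distinct.
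The terms $[L_\nu,R_\nu]$ and $[L_\nu,R_{\nu-1}]$ must therefore cancel each other, so they have the same $\tau_0$.
This and its mirror image give (ii).
Given (ii), the classes correspond to the actual spin patterns in a window.

Now suppose $e_r\le0$ for some $r$.
The window $[i,j]=W(p_r,q_{k-r})$ has at most $\ell$ sites, and more than $\ell-d\ge4$.
The spin marginal of $c$ on it is nonzero, by Eq.~\eqref{Eq:tree}.
Summing out $x_i$ or $x_j$ leads to one of the dual pairs in (i), and so gives zero.
The marginal is therefore odd under flipping $x_i$ and odd under flipping $x_j$.

Exactly one class splits at each end of this window.
So exactly one pair of left patterns differs only at $i$, and exactly one pair of right patterns differs only at $j$.
The marginal is thus a nonzero multiple of $[x]-[x^i]-[x^j]+[x^{\{i,j\}}]$ for some $x$.
Lemma~\ref{L:two}, with $f_2=0$, shows that $c$ is detected.
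This contradiction proves (iii).

Conversely, assume (i)--(iii), and take a window $W(p,q)$ with $p+q\le\ell$.
Let $r$ be the largest index with $p_r\le p$, so that $\mathsf P_p=\mathsf P_{p_r}$.
If $r\ge1$, then (iii) gives $q<q_{k-r}$.
So for every $r$, $\mathsf Q_q$ is equal to or coarser than $\mathsf Q_{q_{k-1-r}}$.
By (i) and (ii), the marginal of $c$ on the window vanishes.
Marginals on one-sided windows always vanish, so $c$ is silent.

\emph{Step 4: counting.}
Fix excesses satisfying Eq.~\eqref{Eq:adm}, and put $\Sigma=\sum_r(e_r+d)\ge k-1$.
The $p_r$ now determine the $q_r$.
Equation~\eqref{Eq:sep} becomes
\begin{equation}\label{Eq:gaps}
p_r-p_{r-1}\ge e_r+d\quad(1\le r\le k-1),\qquad p_{k-1}\le\ell-d-1 .
\end{equation}
Every solution gives valid depths $1<q_1<\dots<q_{k-1}$.
With $s=\Sigma+d+2$, there are $\binom{\ell-s+k-1}{k-1}$ solutions if $s\le\ell$, and none otherwise.
This number differs from $\ell^{k-1}/(k-1)!$ by at most $s\,\ell^{k-2}$.

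For sequences that are not separated, all $p_r$ are at most $\ell+e_{k-1}-2\le\ell+\Sigma$.
A violated inequality in Eq.~\eqref{Eq:gaps} confines one $p_r$ to at most $e_r+d$ values once the others are given.
There are thus at most $2\Sigma(\ell+\Sigma)^{k-2}$ such choices of depths.
For given depths, a sequence is determined by a maximal chain of set partitions, and there are at most $k^{2k}$ of these on each side.

Finally, $2^d\le32k$ and $(1+\Sigma)^k\le(Ck)^k2^{\Sigma/2}$. Hence
\begin{equation}\label{Eq:sum}
\sum_{e_1,\dots,e_{k-1}>-d}2^{-\sum_re_r}(1+\Sigma)^k\le k^{Ck}.
\end{equation}
By Eqs.~\eqref{Eq:weight} and \eqref{Eq:sum}, the probability that $c$ is undetected and not separated is at most $k^{Ck}\ell^{k-2}2^{-(k-1)\ell}$.

For separated sequences, (i) leaves $k^{k-2}$ choices of partitions, and (ii) has probability $4^{-(k-1)}$.
Since $\sum_{e\ge1}2^{-e}=1$, the probability that $c$ is separated and satisfies (i)--(iii) is
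\begin{equation}
2^{-(k-1)\ell}\Big[\frac{k^{k-2}}{(k-1)!}\,\ell^{k-1}+O\big(k^{Ck}\ell^{k-2}\big)\Big].
\end{equation}
By Lemma~\ref{L:phase}, these terms contribute $1$ in Eq.~\eqref{Eq:crep}, and the detected terms contribute $0$ in the limit.
All remaining terms have modulus at most one.
This proves Eq.~\eqref{Eq:moments} for $\rho_D$, and Lemma~\ref{L:reduce} transfers it to $\rho$.

\section{Entanglement spectrum and von Neumann entropy}

Let $y(\theta)$ be the right side of Eq.~\eqref{Eq:density}.
It decreases from $e$ to $0$ on $(0,\pi)$.
For real $k>0$, Hankel's formula gives
\begin{equation}
\frac{k^k}{\Gamma(k+1)}=\frac1{2\pi i}\int e^{kz}z^{-k}\,\frac{dz}z=\frac1\pi\int_0^\pi y(\theta)^k\,d\theta ,
\end{equation}
an integral due to Nuttall and Bouwkamp.
The second equality uses the contour $z=\theta\cot\theta+i\theta$, $|\theta|<\pi$, on which $e^z/z=y(\theta)$.
Exchanging the order of integration,
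\begin{equation}\label{Eq:mellin}
\int_0^ey^{k-1}\,\frac{\theta(y)}\pi\,dy=\frac{k^{k-1}}{\Gamma(k+1)} .
\end{equation}
So $\theta(y)/\pi$ is a probability density, bounded by one.
Differentiating at $k=1$ shows that its mean of $\log y$ is $\gamma-1$.

For each $m$, take any sequence of parameters realizing the limit~\eqref{Eq:plateau}.
Choose any point far enough along it that $\overline{|S-S_D|}\le1/m$ and that Eq.~\eqref{Eq:moments} holds for $\rho_D$, with twice the stated error, for all $2\le k\le\log\ell$.
To prove Eq.~\eqref{Eq:S}, it suffices to show that the difference there tends to zero as $m\to\infty$ for every such choice.

Define $Y$ from $\rho_D$ as in the main text. Then
\begin{equation}\label{Eq:Y}
\mathbb E\,Y^{k-1}=\Big(\frac{2^\ell}\ell\Big)^{k-1}\overline{\tr\rho_D^k},\qquad
\overline{S_D}=\ell\log2-\log\ell-\mathbb E\log Y .
\end{equation}
The moments of $Y$ converge to those in Eq.~\eqref{Eq:mellin}, which belong to a compactly supported law.
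So $Y$ converges in distribution to that law.
The same argument applies to $\rho$, which proves the statement about the spectrum.

It remains to show that $\log Y$ is uniformly integrable.
Large values are controlled by $\mathbb E\,Y$.
For very small values, Eq.~\eqref{Eq:rank} gives
\begin{equation}\label{Eq:small1}
\Pr(Y\le y)\le\ell y .
\end{equation}
For intermediate values we use high moments.
For odd $K$, define
\begin{equation}
\Pi_K(y)=\Big(\frac{\sin K\vartheta}{K\sin\vartheta}\Big)^4,\qquad y=e\sin^2\vartheta .
\end{equation}
This is the fourth power of a polynomial in $y$, so it is nonnegative on the whole real line.
It has degree $2K-2$, and the absolute values of its coefficients sum to at most $C^K$.
It is at least $(2/\pi)^4$ on $[0,K^{-2}]$.
On $[0,e]$ it is at most $\min\{1,e^2/(K^4y^2)\}$, so its mean under the limiting density is at most $2e/K^2$.

The moment estimate therefore gives
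\begin{equation}
\Pr(Y\le K^{-2})\le\frac{C}{K^2}+\frac{(2K)^{CK}}{\ell}
\end{equation}
for all odd $K\le(\log\ell)^{2/3}$ and large $\ell$.
In this range the second term is smaller than the first.
Consequently, for all $y>0$,
\begin{equation}\label{Eq:small2}
\Pr(Y\le y)\le C\big[y+(\log\ell)^{-4/3}\big].
\end{equation}

Use Eq.~\eqref{Eq:small1} for $y<\ell^{-2}$ and Eq.~\eqref{Eq:small2} for larger $y$.
For fixed $y_0<1$,
\begin{equation}
\mathbb E\Big(\log\frac{y_0}Y\Big)_+=\int_0^{y_0}\Pr(Y\le y)\,\frac{dy}y\le\frac1\ell+Cy_0+C(\log\ell)^{-1/3}.
\end{equation}
This vanishes when $m\to\infty$ and then $y_0\to0$, which proves uniform integrability.
Hence $\mathbb E\log Y\to\gamma-1$.
Equation~\eqref{Eq:Y} now gives Eq.~\eqref{Eq:S} and completes the proof of Theorem~\ref{T3}.

\end{document}
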